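\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OptStab}{\textup{\textsc{Optimal Stable Fractional Matching}}}
\newcommand{\OptEps}{\textup{\textsc{Optimal $\eps$-Stable Fractional Matching}}}

\title{Tight Approximation Thresholds for Stable Fractional Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well the social welfare of stable fractional matchings can be approximated under cardinal preferences. Assuming $\mathrm{P}\neq\mathrm{NP}$, we determine the approximation threshold in three settings. If the non-zero valuations lie in $[1,R]$, it is $1+R$ for every $R>1$, even without ties. For $\eps$-stability, it is $1/\eps$ for every $\eps\in(0,1)$. For valuations in $\{0,1,\alpha\}$, it is $\alpha-1/2$ for every $\alpha\ge 5/2$, and it remains $(1-o(1))\alpha$ even when $\alpha$ is exponentially large. These results strengthen both inapproximability theorems of Caragiannis, Filos-Ratsikas, Kanellopoulos, and Vaish, and improve their algorithm for ternary valuations. For $1<\alpha<5/2$ we narrow the gap but do not close it.
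\end{abstract}

\section{Introduction}

The stable matching problem of Gale and Shapley~\cite{GS} asks for a pairing of men and women from which no couple wants to break away. When agents have numerical valuations and may divide their time among several partners, stability can be expressed through utilities: no man and woman should both gain by spending all their time together. Caragiannis, Filos-Ratsikas, Kanellopoulos, and Vaish~\cite{CFKV} showed that such \emph{stable fractional matchings} can have far higher welfare than stable integral ones, and that this welfare is hard to approximate.

Their bounds leave several gaps. For valuations in $\{0,1,\alpha\}$ they give a $\max\{2,\alpha\}$-approximation. Their lower bound is $\alpha-1/2$, which says nothing for $\alpha\le3/2$, and it is replaced by $n^{1-\delta}$ once $\alpha$ outgrows the number $n$ of agents per side. For non-zero valuations in $[1,R]$ they give a $(1+R)$-approximation, against a lower bound of $R-1/2$. For $\eps$-stability they give a $1/\eps$-approximation, and prove it optimal for $\eps\le0.03$. The next example shows one mechanism behind our sharper bounds.

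\begin{example}\label{ex}
Let $R>1$ and let $\tau>0$ be small. A man $m$ and a woman $w$ value each other at $1+\tau$. Each of them also has an outside partner, whom they value at $1$ and who values them at $R$. Stability forces $m$ and $w$ together, for a welfare of $2+2\tau$.

Now add a woman $g$ whom $m$ values at $R$ and who values nobody. A share $\tau/(R-1)$ of her time is enough to keep the utility of $m$ at $1+\tau$ while he and $w$ move to their outside partners. The welfare grows by a factor close to $1+R$, and $g$ can do this for many copies of the pair $(m,w)$ at once.
\end{example}

The welfare of a whole market can therefore depend on whether one agent has time to spare. We use this observation to address the following question.
\begin{quote}
\emph{What exactly is the best approximation ratio achievable in polynomial time?}
\end{quote}

\subsection{Our results and roadmap}

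Table~\ref{tab} compares our bounds with the earlier ones. For general valuations, we show that the ratio $1+R$ is optimal for every $R>1$, even with strict preferences (Theorem~\ref{thm:general}). The threshold thus jumps from $1$ to $2$ as soon as $R$ exceeds $1$, since binary valuations can be handled exactly~\cite[Theorem~4]{CFKV}.

For approximate stability, we show that $1/\eps$ is optimal on the whole range $\eps\in(0,1)$ (Theorem~\ref{thm:eps}). For $\eps<1/2$ this remains true if the $\eps$-stable output only has to compete with \emph{exactly} stable matchings. The constant $1/2$ is sharp, because at $\eps=1/2$ that benchmark can be met in full~\cite[Theorem~9]{CFKV}.

For ternary valuations, we give an algorithm with ratio
\[
\rho(\alpha)=\max\Big\{\frac32,\ \frac{2\alpha+1}{3},\ \alpha-\frac12\Big\}
\]
(Theorem~\ref{thm:alg}), and we prove hardness below
\[
h(\alpha)=\max\Big\{\frac{2\alpha}{\alpha+1},\ \alpha-\frac12\Big\}
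\]
for all $\alpha>1$, however large (Theorem~\ref{thm:ternary}). The two bounds coincide for $\alpha\ge5/2$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccc}
\toprule
& \multicolumn{2}{c}{Caragiannis et al.~\cite{CFKV}} & \multicolumn{2}{c}{With this paper}\\
Setting & Hardness & Algorithm & Hardness & Algorithm\\
\midrule
Valuations in $\{0\}\cup[1,R]$ & $R-1/2$ & $1+R$ & $1+R$ & $1+R$\\
$\eps$-stability, $0<\eps<1$ & $1/\eps$ if $\eps\le0.03$ & $1/\eps$ & $1/\eps$ & $1/\eps$\\
Ternary, $\alpha\ge5/2$ & $\alpha-1/2$ & $\alpha$ & $\alpha-1/2$ & $\alpha-1/2$\\
Ternary, $\alpha=\omega(n)$ & $\Omega(n^{1-\delta})$ & $\alpha$ & $(1-o(1))\alpha$ & $\alpha-1/2$\\
Ternary, $1<\alpha<5/2$ & $\alpha-1/2$ & $\max\{2,\alpha\}$ & $h(\alpha)$ & $\rho(\alpha)<2$\\
\bottomrule
\end{tabular}
\caption{Approximation ratios. Constant hardness factors hold up to an arbitrarily small $\delta>0$.}\label{tab}
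\end{table}

Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:alg} contains the algorithms, and Section~\ref{sec:hard} contains the hardness results.

\subsection{Related work}

The closest work is~\cite{CFKV}, whose theorem numbers we quote from the arXiv version. We keep its plan of attaching an \emph{accumulator} of welfare to a gadget that encodes an NP-hard problem, and our ternary accumulator is a simplified variant of the one used there. Chen, Roy, and Sorge~\cite{CRS} later proved NP-hardness for strict preferences. Theorem~\ref{thm:general} gives the optimal inapproximability factor in that case.

The stability notions come from Anshelevich, Das, and Naamad~\cite{ADN}. Fernandez Abad, Klumper, and Sch\"afer~\cite{FKS} recently determined the trade-off between approximate stability and welfare for \emph{integral} matchings, and proved exact optimization NP-hard for $\eps<1/n$. The path on four agents in Example~\ref{ex}, without $g$, is the tight example for their trade-off.

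Our algorithm runs deferred acceptance on several copies of each pair. We borrow this device from the $3/2$-approximation algorithms of Yokoi~\cite{Yok} and Cs\'aji~\cite{Csa} for maximum stable matching with ties, which build on work of Kir\'aly~\cite{Kir}. We label the copies with prices, in the spirit of the assignment game~\cite{SS} and of markets with bounded side payments~\cite{FT}. One of our gadgets uses the recursive series-parallel amplification of Kasperski and Zieli\'nski~\cite{KZ}, together with the idea of one resource per small clique from Chekuri and Khanna~\cite{CK}.

\section{Preliminaries}\label{sec:prelim}

An instance has $n$ men and $n$ women. Man $m$ values woman $w$ at $U(m,w)$ and she values him at $V(m,w)$; both numbers are non-negative rationals. We call $(m,w)$ a \emph{$p$--$q$ pair} if $U(m,w)=p$ and $V(m,w)=q$. The pair is \emph{heavy} if $p,q>0$, \emph{light} if exactly one of $p,q$ is positive, and \emph{balanced} if $p=q=1$. Two agents are \emph{neighbors} if their pair is heavy or light. Preferences are \emph{strict}, as in~\cite{CRS}, if no agent has the same value for two neighbors.

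A \emph{fractional matching} $\mu$ gives non-negative weights to the pairs, with total weight at most $1$ at each agent. The \emph{utility} $u_a(\mu)$ of agent $a$ is the $\mu$-weighted sum of the values that $a$ has for its partners. The \emph{welfare} is $\W(\mu)=\sum_a u_a(\mu)$. For $\eps\in[0,1)$, the matching is \emph{$\eps$-stable} if every pair satisfies
\[
u_m(\mu)\ge(1-\eps)U(m,w)\qquad\text{or}\qquad u_w(\mu)\ge(1-\eps)V(m,w),
\]
and \emph{stable} if it is $0$-stable. Only heavy pairs can violate this condition. \OptStab{} and \OptEps{} ask for a matching of maximum welfare among the stable and the $\eps$-stable ones, respectively.

In our constructions, every pair that is not listed is a $0$--$0$ pair, and the two sides are equalized by adding agents without neighbors. We allow matchings to be incomplete. This is harmless, as completing a matching lowers no utility. All constants are rational.

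We use the Gale--Shapley theorem~\cite{GS} in its standard form for bipartite multigraphs (see, e.g.,~\cite{Yok}).

\begin{proposition}\label{prop:GS}
Suppose that each vertex of a bipartite multigraph ranks its incident edges strictly. Then one can find in polynomial time a matching such that, for every edge, some endpoint holds that edge or an edge that it ranks higher.
\end{proposition}

\section{Algorithmic results}\label{sec:alg}

We start with ternary valuations. No algorithm can beat the factor $\alpha$ against the unconstrained optimum: consider a balanced pair whose members each have an outside partner whom they value at $0$ and who values them at $\alpha$. Our analysis therefore has to use the stability of the benchmark.

\begin{theorem}\label{thm:alg}
Given an instance with valuations in $\{0,1,\alpha\}$, where $\alpha>1$, one can compute in polynomial time a stable integral matching $\mu^s$ such that $\W(\mu^*)\le\rho(\alpha)\W(\mu^s)$ for every stable fractional matching $\mu^*$.
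\end{theorem}

Write $\rho=\rho(\alpha)$, and set
\[
\lambda=\min\{\rho-1,1\}\in[1/2,1],\qquad t_1=\alpha,\qquad t_\alpha=\alpha+1 .
\]
A \emph{contract} is a copy of a pair with a \emph{price} for each of its two agents. Let $a$ and $b$ be neighbors, where $a$ values $b$ at $p$ and $b$ values $a$ at $q$, and let $\omega=p+q$. We create the following contracts for them.
\begin{itemize}
\item For each $x\in\{\omega,\alpha,\alpha+1\}$ with $x\le\min\{p+\alpha,(1+\lambda)\omega\}$, there is an \emph{ordinary} contract with price $x$ for $a$ and price $\min\{(1+\lambda)\omega-x,\ q+\alpha\}$ for $b$. We also create these contracts with the roles of $a$ and $b$ exchanged.
\item If the pair is heavy, there is one \emph{guard} contract, with price $t_p$ for $a$ and $t_q$ for $b$.
\end{itemize}
Every price is non-negative, and an agent's price exceeds its value for the partner by at most $\alpha$.

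Each agent ranks its contracts by decreasing price, then by decreasing value for the partner, then with ordinary contracts before guards, and then arbitrarily. The algorithm applies Proposition~\ref{prop:GS} to the contracts and returns the underlying matching $\mu^s$. Let $\pi_a$ be the price of $a$ in the contract it holds, with $\pi_a=0$ if it holds none.

\begin{lemma}
The matching $\mu^s$ is stable.
\end{lemma}
\begin{proof}
Take a heavy pair. One of its agents $a$, with value $p\in\{1,\alpha\}$ for the other, holds the guard of this pair or a better contract. If $\pi_a=t_p$, the second ranking criterion gives $u_a(\mu^s)\ge p$. If $\pi_a>t_p$, then $u_a(\mu^s)\ge\pi_a-\alpha>t_p-\alpha$. The last quantity is $0$ for $p=1$ and $1$ for $p=\alpha$. Since $u_a(\mu^s)\in\{0,1,\alpha\}$, we again get $u_a(\mu^s)\ge p$.
\end{proof}

Fix a stable fractional matching $\mu^*$. Each guard chosen by the algorithm has an agent $a$ whose utility in $\mu^*$ is at least its value $g_a\in\{1,\alpha\}$ for its partner in that guard. \emph{Mark} one such agent per chosen guard. A marked agent has $\pi_a=t_{g_a}$. If $g_a=\alpha$, then $a$ has value $\alpha$ for all its partners in $\mu^*$. Define
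\[
(r_1,r_\alpha)=
\begin{cases}
(\lambda,\lambda)&\text{if }\alpha\ge4/3,\\[2pt]
\big(\frac{\alpha-1}{2},\frac{2-\alpha}{\alpha}\big)&\text{if }\alpha<4/3 .
\end{cases}
\]
Let $r(a)=r_{g_a}$ for marked agents and $r(a)=0$ for all others. Note that $0\le r(a)\le1$.

\begin{lemma}\label{lem:dual}
Let $\mu^*$ give positive weight to the pair of $a$ and $b$, whose values for each other are $p$ and $q$, respectively. Then $\pi_a+\pi_b\ge(1+r(a))p+(1+r(b))q$.
\end{lemma}
\begin{proof}
We may assume $\omega=p+q>0$. Suppose first that neither agent is marked. The choice $x=\omega$ yields contracts with prices $(\omega,\lambda\omega)$ and $(\lambda\omega,\omega)$. By Proposition~\ref{prop:GS}, either one of $\pi_a,\pi_b$ is at least $\omega$, or both are at least $\lambda\omega\ge\omega/2$. In both cases $\pi_a+\pi_b\ge\omega$.

Suppose now that $a$ is marked. We claim that one of the following holds:
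\begin{enumerate}
\item[(A)] $\pi_a\ge p+\alpha$ or $\pi_b\ge q+\alpha$;
\item[(B)] $\pi_a+\pi_b\ge(1+\lambda)\omega$.
\end{enumerate}
If $p<g_a$, then $g_a=1$ and $p=0$, which gives (A). If $\pi_a>(1+\lambda)\omega$, we have (B). Otherwise $p\ge g_a$, and the ordinary contract with price $x=\pi_a$ for $a$ exists. Agent $a$ ranks it strictly above the guard it holds. Hence $\pi_b\ge\min\{(1+\lambda)\omega-\pi_a,\ q+\alpha\}$, which proves the claim. From here on we treat $a$ and $b$ symmetrically.

In case (A), say $\pi_a\ge p+\alpha$, so that $\pi_a\ge\omega$. If $a$ is marked, then $g_a=\alpha$ is impossible, as it would give $\alpha+1\ge2\alpha$. So $g_a=1$, $\pi_a=\alpha$, and $p=0$. Thus $r(a)p=0$ whether or not $a$ is marked. Moreover $\pi_b\ge r(b)q$, because marked agents have price at least $\alpha$. The lemma follows.

In case (B), we are done if $r(a),r(b)\le\lambda$. Otherwise $\alpha<4/3$, $\lambda=1/2$, and one of the agents, say $a$, is marked with $g_a=\alpha$. Then $p=\alpha$, $\pi_a=\alpha+1$, and $(1+r(a))p=2$. If $q=0$, the lemma follows from $\pi_a\ge2$. If $b$ is also marked with $g_b=\alpha$, it follows from $\pi_a+\pi_b\ge4$. In the remaining case $q\ge1$ and $r(b)\le(\alpha-1)/2$, so
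\[
\tfrac32(\alpha+q)-2-(1+r(b))q\ \ge\ \tfrac{3\alpha}{2}-2+\tfrac{2-\alpha}{2}\,q\ \ge\ \alpha-1\ \ge\ 0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Multiply the inequalities of Lemma~\ref{lem:dual} by the weights of $\mu^*$ and add them. This gives $\W(\mu^*)+\sum_a r(a)u_a(\mu^*)\le\sum_a\pi_a$, and hence
\[
\W(\mu^*)\le\sum_a\pi_a-\sum_{a\text{ marked}}r(a)g_a .
\]
It suffices to show that each chosen contract contributes at most $\rho$ times its welfare $\omega$ to the right-hand side.
\begin{itemize}
\item An ordinary contract contributes at most $(1+\lambda)\omega\le\rho\omega$.
\item The guard of a balanced pair contributes $2\alpha-r_1$. For $\alpha<4/3$ this is below $3=2\rho$. For $4/3\le\alpha\le5/2$ it equals $2\alpha+1-\rho\le2\rho$. For $\alpha\ge5/2$ it equals $2\alpha-1=2\rho$.
\item The guard of an $\alpha$--$1$ or $1$--$\alpha$ pair contributes at most $2\alpha+1-\min\{r_1,\alpha r_\alpha\}$. For $\alpha\le5/2$ the minimum is at least $(\alpha-1)/2$, so the contribution is at most $\frac32(\alpha+1)$. For $\alpha\ge5/2$ it is at most $2(\alpha+1)$, and $\rho\ge2$.
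\item The guard of an $\alpha$--$\alpha$ pair contributes $2\alpha+2-\alpha r_\alpha$. Since $\alpha r_\alpha\ge2-\alpha$, this is at most $\frac32\cdot2\alpha$.\qedhere
\end{itemize}
\end{proof}

As $\mu^s$ is integral, Theorem~\ref{thm:alg} also shows that the gap $\alpha-1/2$ between stable fractional and stable integral matchings exhibited in~\cite[Theorem~1]{CFKV} is the largest possible for $\alpha\ge5/2$.

We turn to approximate stability. The next statement combines the two algorithms of~\cite[Theorems~6 and~9]{CFKV}. It shows that the parameter range in Theorem~\ref{thm:eps} below cannot be enlarged, except possibly by boundary points.

\begin{proposition}\label{prop:LP}
Let $0\le\eps'\le\eps<1$ with $\eps(2-\eps')>1$. Put $\beta=\min\{1,(2\eps-1)/\eps'\}$, with $\beta=1$ if $\eps'=0$. Then $\beta>\eps$, and one can compute in polynomial time an $\eps$-stable matching whose welfare is at least $\beta$ times that of every $\eps'$-stable matching.
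\end{proposition}
\begin{proof}
The inequality $\beta>\eps$ is immediate. Let $\mu$ maximize welfare subject to the linear constraints $u_m/U(m,w)+u_w/V(m,w)\ge1-\eps'$ for all heavy pairs. Every $\eps'$-stable matching is feasible for this program. Let $\mu^s$ be a stable integral matching. For $\beta\mu+(1-\beta)\mu^s$, the left-hand side of each constraint is at least $1-\beta\eps'\ge2(1-\eps)$, so one of its two terms is at least $1-\eps$.
\end{proof}

\section{Hardness of approximation}\label{sec:hard}

We prove three inapproximability statements.

\begin{theorem}\label{thm:general}
For all constants $R>1$ and $\delta>0$, \OptStab{} with valuations in $\{0\}\cup[1,R]$ is NP-hard to approximate within $1+R-\delta$, even when preferences are strict.
\end{theorem}

\begin{theorem}\label{thm:eps}
Let $0\le\eps'\le\eps<1$ and $\delta>0$ be constants with $\eps(2-\eps')<1$. It is NP-hard to find an $\eps$-stable fractional matching whose welfare is at least $\eps+\delta$ times that of an optimal $\eps'$-stable one.

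In particular (take $\eps'=\eps$), for every $\eps\in(0,1)$, \OptEps{} is NP-hard to approximate within any constant factor below $1/\eps$. For $\eps<1/2$ (take $\eps'=0$), this holds even against the optimal stable matching.
\end{theorem}

\begin{theorem}\label{thm:ternary}
For every constant $\delta\in(0,1)$, \OptStab{} with valuations in $\{0,1,\alpha\}$ is NP-hard to approximate within
\begin{enumerate}
\item[(i)] $h(\alpha)-\delta$, for every constant $\alpha>1$;
\item[(ii)] $(1-n^{\delta-1})h(\alpha)$, for every rational $\alpha=\alpha(n)>1$ computable in time polynomial in $n$.
\end{enumerate}
\end{theorem}

Each reduction has two parts. A \emph{switch} is an instance with a special woman $g$, who can be left unmatched when the input is a yes-instance, and must spend much of her time inside the switch otherwise. An \emph{accumulator} converts her spare time into welfare. We describe two switches in Section~\ref{sec:red}, analyze them in Section~\ref{sec:gad}, and attach the accumulators in Section~\ref{sec:proof}.

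\subsection{The reductions}\label{sec:red}

\paragraph{The binary switch.}
This switch uses only the values $0$ and $1$, so its welfare does not grow with $\alpha$. Start from an instance of \textsc{Vertex Cover}~\cite{Karp}, given by a graph with edge set $E$ and a bound $c$, and let $K=2|E|+1$. Besides $g$, there are a man $x_e$ for each edge $e$, a woman $f_{e,v}$ for each edge $e$ and each $v\in e$, a group $A_v$ of $K$ men for each vertex $v$, and a \emph{pool} of $cK$ women. The pairs are as follows.
\begin{itemize}
\item $(x_e,g)$ is balanced, and $(x_e,f_{e,v})$ is a $1$--$0$ pair.
\item Each man in $A_v$ forms a balanced pair with each $f_{e,v}$, and a $1$--$0$ pair with each pool woman.
\end{itemize}

\paragraph{The robust switch.}
This switch has to work when stability is relaxed by a large factor. We build it from a cut problem with an arbitrarily large gap. In a directed graph with terminals $s,z$, a \emph{separator} is a set of non-terminal vertices that meets every path from $s$ to $z$.

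\begin{lemma}\label{lem:cut}
Fix an integer $t\ge2$. From a 3-CNF formula $\phi$ one can construct in polynomial time a directed acyclic graph $D$ with a source $s$ and a sink $z$, in which some non-terminal vertices are colored, such that:
\begin{enumerate}
\item[(a)] if $\phi$ is satisfiable, some separator consists of colored vertices with distinct colors;
\item[(b)] otherwise, every separator consisting of colored vertices contains $t$ vertices of one color.
\end{enumerate}
\end{lemma}
\begin{proof}
We define two-terminal networks $N_0,N_1,\dots$ whose arcs are labeled by sets of literals. The network $N_0$ is one arc with the empty label. To form $N_j$, take a copy of $N_{j-1}$ for each occurrence of a literal $\ell$ in a clause, and add $\ell$ to all labels in that copy. Join the copies belonging to each clause in series, and join the resulting networks in parallel. A set of arcs is a cut of $N_j$ (that is, meets every source--sink path) exactly when, for each clause, it contains a cut of one of that clause's copies. Two arcs \emph{clash} if the label of one contains the negation of a literal in the label of the other.

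Given a satisfying assignment, call an arc \emph{true} if all literals in its label are true. By induction, the true arcs form a cut of $N_j$. No two of them clash.

If $\phi$ is unsatisfiable, every cut of $N_j$ contains $2^j$ pairwise clashing arcs. This is clear for $j=0$. For $j\ge1$, choose for each clause a literal whose copy is cut. Two of the chosen literals are complementary, as otherwise they would satisfy $\phi$. By induction, each of their two copies contains $2^{j-1}$ pairwise clashing arcs of the cut, and arcs from different copies clash as well.

Let $d=\lceil\log_2t\rceil$. Introduce a color for each set $Q$ of $2^d$ pairwise clashing arcs of $N_d$. Obtain $D$ by replacing each arc with parallel paths of length two, one for each set $Q$ containing that arc, whose middle vertex has color $Q$. An arc that lies in no such set is deleted. The size of $D$ is polynomial because $d$ is a constant.

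For (a), take all middle vertices of true arcs. For (b), let $X$ be a separator of colored vertices. The arcs all of whose middle vertices lie in $X$ form a cut of $N_d$. This cut contains one of the sets $Q$, so $X$ has $2^d\ge t$ vertices of color $Q$.
\end{proof}

Fix $\eps,\eps'$ as in Theorem~\ref{thm:eps}, and put
\[
\theta=1-\eps,\qquad\theta'=1-\eps',\qquad\kappa=\theta/\theta'-\eps .
\]
The hypothesis $\eps(2-\eps')<1$ says precisely that $\kappa>0$. Apply Lemma~\ref{lem:cut} with an integer $t>2/\kappa$. Let $\Delta$ be the number of vertices of $D$, and let $K=\lceil2\Delta/(\kappa\theta')\rceil$.

The switch has a woman $b_v$ for each vertex $v\ne z$, a woman $f_Q$ for each color $Q$, a group $A_v$ of $K$ men for each $v\ne s$, and a man $o_v$ for each $v\notin\{s,z\}$. The special woman is $g=b_s$. The pairs are as follows.
\begin{itemize}
\item For each arc $(v',v)$, each man in $A_v$ forms a balanced pair with $b_{v'}$.
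\item For $v\notin\{s,z\}$, the pair $(o_v,b_v)$ is a $0$--$1$ pair, and each man in $A_v$ forms a $\theta'K$--$0$ pair with $b_v$.
\item If $v$ has color $Q$, each man in $A_v$ forms a $\theta'K$--$0$ pair with $f_Q$.
\end{itemize}
In both switches, the balanced pairs are the only heavy ones, and no woman has a value above $1$.

\subsection{Gadget properties}\label{sec:gad}

\begin{claim}\label{cl:bin}
If the graph has a vertex cover of size at most $c$, the binary switch has a stable matching that leaves $g$ unmatched. Otherwise, $g$ has utility $1$ in every stable fractional matching of the switch.
\end{claim}
\begin{proof}
Let $C$ be such a cover. Match each $x_e$ with $f_{e,v}$ for some $v\in e\cap C$. For $v\in C$, match the men of $A_v$ into the pool. For $v\notin C$, match the women $f_{e,v}$ with distinct men of $A_v$. Every balanced pair now has an agent of utility $1$.

Conversely, suppose that $g$ has utility below $1$ in a stable fractional matching. Then every $x_e$ has utility $1$. His weight with $g$ is below $1$, so he has positive weight with some $f_{e,v}$. This woman has utility below $1$, so all men in $A_v$ have utility $1$. The vertices $v$ obtained in this way form a vertex cover $C$, and their groups have total utility $|C|K$. These men have value $1$ for at most $cK+2|E|<(c+1)K$ women altogether, and value $0$ for the rest. Hence $|C|\le c$.
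\end{proof}

\begin{claim}\label{cl:yes}
If $\phi$ is satisfiable, the robust switch has an $\eps'$-stable fractional matching that uses only light pairs and leaves $g$ unmatched.
\end{claim}
\begin{proof}
Let $X$ be the separator from Lemma~\ref{lem:cut}(a), and let $Y$ be the set of vertices reachable from $s$ in $D-X$. Then $z\notin Y$. For $v\in Y\setminus\{s\}$, give each man in $A_v$ weight $1/K$ with $b_v$. For $v\in X$ of color $Q$, give each man in $A_v$ weight $1/K$ with $f_Q$. For $v\notin Y\cup\{z\}$, match $b_v$ with $o_v$. This is feasible because the colors in $X$ are distinct.

Consider the balanced pairs of an arc $(v',v)$. If $v'\notin Y$, then $b_{v'}$ has utility $1$. If $v'\in Y$, then $v\in X\cup(Y\setminus\{s\})$, so every man in $A_v$ has utility $\theta'$.
\end{proof}

\begin{claim}\label{cl:no}
If $\phi$ is unsatisfiable, $g$ has utility at least $1-\eps$ in every $\eps$-stable fractional matching of the robust switch.
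\end{claim}
\begin{proof}
Fix such a matching. Call a vertex $v\ne z$ \emph{deprived} if $b_v$ has utility below $\theta$, and suppose that $s$ is deprived. Let $B_v$ be the total weight between $A_v$ and $b_v$, with $B_z=0$. Let $F_v$ be the total weight between $A_v$ and $f_Q$ if $v$ has color $Q$, and let $F_v=0$ if $v$ is uncolored. Put $X=\{v:F_v\ge\kappa/2\}$, a set of colored vertices.

Let $(v',v)$ be an arc with $v'$ deprived. Every man in $A_v$ then has utility at least $\theta$. The balanced pairs give the group a total utility of at most $\Delta$, since they involve at most $\Delta$ women. Therefore $\theta K\le\theta'K(B_v+F_v)+\Delta$, and so
\[
B_v+F_v\ \ge\ \frac{\theta}{\theta'}-\frac{\Delta}{\theta'K}\ \ge\ \eps+\frac\kappa2 .
\]
If $v\notin X$, it follows that $B_v>\eps$, and in particular $v\ne z$. Woman $b_v$ gains nothing from $A_v$, so her utility is at most $1-B_v<\theta$. Thus $v$ is deprived.

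By induction, every vertex on a path from $s$ that avoids $X$ is deprived and differs from $z$. So $X$ is a separator, and it contains $t$ vertices of some color $Q$. The total weight at $f_Q$ is then at least $t\kappa/2>1$, a contradiction.
\end{proof}

\subsection{Proofs of inapproximability}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Take the robust switch, and let $\Gamma$ be the sum of all its valuations. Add one man $m^*$ who forms a $\gamma$--$0$ pair with $g$, where $\gamma>\Gamma/\delta$.

If $\phi$ is satisfiable, extend the matching of Claim~\ref{cl:yes} by matching $m^*$ with $g$. The result is $\eps'$-stable and has welfare at least $\gamma$.

If $\phi$ is unsatisfiable, consider any $\eps$-stable matching. Restricting it to the switch changes no utility of a switch agent. By Claim~\ref{cl:no}, the weight of $(m^*,g)$ is at most $\eps$. The welfare is therefore at most $\eps\gamma+\Gamma<(\eps+\delta)\gamma$.
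\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix a small constant $\xi\in(0,1/6)$. Take the robust switch with $\eps'=0$ and $\eps=3\xi$, and let $N$ be its number of agents. We call its valuations \emph{old}; they lie in $\{0,1,K\}$. Set
\[
k=\Big\lceil\frac{N+1}{\xi}\Big\rceil,\qquad\tau=\frac{(R-1)(1-\xi)}{k},\qquad\eta=\frac{R-1}{K+1}.
\]

\emph{The instance.} The accumulator consists of $k$ copies of Example~\ref{ex}. For $1\le i\le k$, the pair $(m_i,w_i)$ is a $(1+\tau)$--$(1+\tau)$ pair, $(m_i,w_i')$ is a $1$--$R$ pair, and $(m_i',w_i)$ is an $R$--$1$ pair. Each $m_i$ values $g$ at $R$. In addition, every switch agent receives a private \emph{filler} of the opposite side, who values it at $0$.

We now give each switch agent $a$ new valuations of the form $1+\eta\tilde p$, where the \emph{score} $\tilde p$ is chosen as follows:
\begin{itemize}
\item $\tilde p\in(1-2\xi,1-\xi)$ for a partner in an old balanced pair;
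\item $\tilde p\in(p,p+\xi^2)$ for a partner in an old light pair, where $p\ge0$ is the old value of $a$;
\item $\tilde p=\xi$ for the filler of $a$;
\item $\tilde p\in(0,\xi^2)$ if $a=g$ and the partner is some $m_i$.
\end{itemize}
Choose the scores of each agent to be distinct rationals of polynomial length. Preferences are then strict, and all non-zero valuations lie in $[1,R]$.

For a matching $\mu$, write $\tilde u_a$ for the $\mu$-weighted sum of the scores of $a$. Then $u_a(\mu)\le1+\eta\tilde u_a$, with equality if $a$ spends all its time with its neighbors.

\emph{Satisfiable case.} Multiply the matching of Claim~\ref{cl:yes} by $1-\xi$. For each $i$ set
\[
\mu(m_i,g)=\frac{1-\xi}{k},\qquad\mu(m_i,w_i')=1-\frac{1-\xi}{k},\qquad\mu(m_i',w_i)=1 .
\]
Match the remaining time of every switch agent, which is at least $\xi$, with its filler.

Every switch agent now has $\tilde u_a\ge\xi^2$. This stabilizes the pairs $(m_i,g)$, and also each old light pair, through the agent whose old value was $0$. The matching of Claim~\ref{cl:yes} uses only light pairs, where scores exceed old values. Hence an agent whose old utility in that matching was at least $1$ has $\tilde u_a\ge1-\xi$. This stabilizes the old balanced pairs. Finally, $m_i$ has utility $1+\tau$ and $w_i$ has utility $1$, which stabilizes the three pairs of copy $i$. So $\mu$ is stable, and
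\[
\W(\mu)\ge(2k-1)(1+R)\ge2k(1-\xi)(1+R).
\]

\emph{Unsatisfiable case.} Let $\mu$ be stable. Every old balanced pair has an agent $a$ with $\tilde u_a\ge1-2\xi$. Each score exceeds the old value by at most $\xi$, where fillers and the men $m_i$ have old value $0$. So the utility of $a$ under the old valuations is at least $1-3\xi$. Thus the restriction of $\mu$ to the switch is $3\xi$-stable for the old valuations. By Claim~\ref{cl:no}, the weights $y_i=\mu(m_i,g)$ sum to at most $3\xi$.

Let $x_i=\mu(m_i,w_i)$. One of $m_i,w_i$ has utility at least $1+\tau$. If it is $w_i$, then $x_i=1$. If it is $m_i$, then $1+\tau\le1+\tau x_i+(R-1)y_i$. In either case $1-x_i\le ky_i/(1-\xi)$, and therefore $\sum_i(1-x_i)\le4\xi k$.

The pairs $(m_i,w_i')$ and $(m_i',w_i)$ have weight at most $1-x_i$ each. Every pair of neighbors outside the $k$ copies contains a switch agent, so such pairs have total weight at most $N$. Since $k\tau\le R$ and $N+1\le\xi k$, we get
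\[
\W(\mu)\le2k(1+\tau)+8(1+R)\xi k+2RN\le2k\big(1+5(1+R)\xi\big).
\]
The ratio of the two bounds tends to $1+R$ as $\xi\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ternary}]
Take the binary switch, let $N$ be its number of agents, and put $w_0=g$. Fix $j\in\{0,1\}$ and an integer $k\ge1$. The accumulator is a chain with men $m_i,m_i'$ and women $w_i,w_i'$ for $1\le i\le k$, and with the following pairs:
\begin{itemize}
\item $(m_i,w_i)$ is a $1$--$\alpha^j$ pair and $(m_i,w_i')$ is a $0$--$\alpha$ pair;
\item $(m_i',w_i)$ and, for $i<k$, $(m_{i+1},w_i)$ are $\alpha$--$j$ pairs;
\item $(m_1,g)$ is an $\alpha$--$0$ pair.
\end{itemize}
Pad the instance so that $n=N+2k$.

Suppose that a vertex cover of size at most $c$ exists. Use the matching of Claim~\ref{cl:bin} in the switch. For $1\le i\le k$, set $\mu(m_i,w_{i-1})=1/\alpha$ and $\mu(m_i,w_i')=1-1/\alpha$, and give all the remaining time of $w_i$ to $m_i'$. Each $m_i$ has utility $1$ and each $w_i$ with $i\ge1$ has utility $j$, so $\mu$ is stable. The pairs at $w_i$ contribute $\alpha+j$ to the welfare, and $(m_i,w_i')$ contributes $\alpha-1$. Hence $\W(\mu)\ge k(2\alpha-1+j)$.

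Suppose that no such cover exists, and let $\mu$ be stable. Its restriction to the switch is stable, so Claim~\ref{cl:bin} gives $\mu(m_1,w_0)=0$. Assume that $\mu(m_i,w_{i-1})=0$. Then $m_i$ can obtain utility only from $w_i$, and $m_i$ is the unique favorite of $w_i$. Whichever of the two satisfies the stability condition of $(m_i,w_i)$, we must have $\mu(m_i,w_i)=1$. If $i<k$, this gives $\mu(m_{i+1},w_i)=0$. By induction all pairs $(m_i,w_i)$ have weight $1$. Every switch agent has utility at most $1$, so
\[
\W(\mu)\le k(1+\alpha^j)+N\le k(1+\alpha^j)\cdot\frac{n}{2k}.
\]

The quotient $(2\alpha-1+j)/(1+\alpha^j)$ equals $\alpha-1/2$ for $j=0$ and $2\alpha/(\alpha+1)$ for $j=1$. With the better choice of $j$, the two cases differ by a factor of at least $(1-N/n)h(\alpha)$. For (i), take $k=\lceil Nh(\alpha)/\delta\rceil$. For (ii), take $k=N^{\lceil1/\delta\rceil}$, so that $N<n^\delta$; here $n$ is fixed first, and $\alpha(n)$ is computed from it.
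\end{proof}

\section{Concluding remarks}

The approximation threshold is now known for every valuation range $R$, for every stability parameter $\eps$, and for ternary valuations with $\alpha\ge5/2$. We have not determined it for ternary valuations with $1<\alpha<5/2$. At $\alpha=2$, for example, it lies between $3/2$ and $5/3$. We conjecture that it equals $\alpha-1/2$ for all $\alpha\ge2$. Our analysis stops at $5/2$ because reaching $\alpha-1/2$ requires $\lambda=1$, and a light pair may then be charged twice its welfare. For $\alpha$ close to $1$, the problem resembles maximum stable matching with ties. There, as far as we know, the ratio $3/2$ has been proved optimal only under hypotheses stronger than $\mathrm{P}\ne\mathrm{NP}$~\cite{DMM}.

\begin{thebibliography}{99}\small
\bibitem{ADN} E. Anshelevich, S. Das, and Y. Naamad. Anarchy, stability, and utopia: creating better matchings. \emph{Autonomous Agents and Multi-Agent Systems}, 26(1):120--140, 2013.
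\bibitem{CFKV} I. Caragiannis, A. Filos-Ratsikas, P. Kanellopoulos, and R. Vaish. Stable fractional matchings. \emph{Artificial Intelligence}, 295, 2021. arXiv:1902.06698.
\bibitem{CK} C. Chekuri and S. Khanna. On multidimensional packing problems. \emph{SIAM Journal on Computing}, 33(4), 2004.
\bibitem{CRS} J. Chen, S. Roy, and M. Sorge. Fractional matchings under preferences: stability and optimality. In \emph{IJCAI}, pages 89--95, 2021. arXiv:2011.12259.
\bibitem{Csa} G. Cs\'aji. A simple 1.5-approximation algorithm for a wide range of Max-SMTI problems. arXiv:2304.02558, 2023.
\bibitem{DMM} S. Dudycz, P. Manurangsi, and J. Marcinkowski. Tight inapproximability of minimum maximal matching on bipartite graphs and related problems. In \emph{WAOA}, pages 48--64, 2021.
\bibitem{FKS} I. Fernandez Abad, S. Klumper, and G. Sch\"afer. Beyond stability: improved efficiency guarantees for $\alpha$-stable matchings. arXiv:2607.17949, 2026.
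\bibitem{FT} S. Fujishige and A. Tamura. A two-sided discrete-concave market with possibly bounded side payments: an approach by discrete convex analysis. \emph{Mathematics of Operations Research}, 32(1), 2007.
\bibitem{GS} D. Gale and L. S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69(1):9--15, 1962.
\bibitem{Karp} R. M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103, 1972.
\bibitem{KZ} A. Kasperski and P. Zieli\'nski. On the approximability of minmax (regret) network optimization problems. \emph{Information Processing Letters}, 109(5), 2009. arXiv:0804.0396.
\bibitem{Kir} Z. Kir\'aly. Linear time local approximation algorithm for maximum stable marriage. \emph{Algorithms}, 6(3):471--484, 2013.
\bibitem{SS} L. S. Shapley and M. Shubik. The assignment game I: the core. \emph{International Journal of Game Theory}, 1:111--130, 1971.
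\bibitem{Yok} Y. Yokoi. An approximation algorithm for maximum stable matching with ties and constraints. In \emph{ISAAC}, 2021. arXiv:2107.03076.
\end{thebibliography}

\end{document}
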